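\documentclass[pra,onecolumn,amsmath,amssymb]{revtex4-1}

\newcommand{\ket}[1]{| #1 \rangle}
\newcommand{\bra}[1]{\langle #1 |}
\newcommand{\ketbra}[2]{| #1 \rangle \langle #2 |}
\newcommand{\expect}[1]{\langle #1 \rangle}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}
\title{Bell test using spontaneous parametric down-conversion sources: maximal violation and efficiencies below 2/3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analytically study the Clauser-Horne-Shimony-Holt (CHSH) value $S$ obtainable from spontaneous parametric down-conversion (SPDC) sources when each photon is detected with overall efficiency $\eta$. Earlier optimizations gave $S\simeq2.31$--$2.45$ at $\eta=1$ and a critical efficiency of $2/3$. Without heralding, we show that the standard polarization setup approaches $S=2\sqrt2\,\eta/(2-\eta)$ once the click times are used. We also show that no collection of two-mode squeezed vacua exceeds $\max\{2,2\sqrt{2\eta}\}$ under any measurement, and that a suitable Gaussian state violates the inequality at transmittances slightly below $2/3$ if ideal measurements follow the loss. With heralding, we solve the threshold problem for passive receivers exactly. If the parties are sent at most $m$ and $n$ photons, a violation is possible if and only if $z^m+z^n<1$, where $z=(1-\eta)/\eta$. Three photons thus give $61.8\%$ and four give $58.6\%$, using only polarizers and on-off detectors. The same receivers approach $2\sqrt2$ for every $\eta>1/2$, at an exponential rate in the photon number that is optimal for $\eta\le2/3$.
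\end{abstract}

\maketitle

\section{Introduction}

Spontaneous parametric down-conversion (SPDC) supplied the light for the photonic loophole-free tests~\cite{Giustina,Shalm} of the Clauser-Horne-Shimony-Holt (CHSH) inequality $S\le2$~\cite{CHSH}. Applications such as device-independent key distribution~\cite{Acin} depend on two figures of merit of such a test. One is the size of the violation, and the other is the smallest overall detection efficiency $\eta$ at which a violation survives.

Both have been optimized numerically. Tsujimoto {\it et al}.~\cite{Tsujimoto} considered a pair of two-mode squeezed vacua (TMSVs) measured with polarizers and on-off detectors, and found a maximum of $S\simeq2.31$ at an average photon number close to one. Caprara Vivoli {\it et al}.~\cite{Vivoli} found $2.35$ for many unresolved modes, and displacement-based receivers give $2.45$~\cite{McDermott}. The critical efficiency found for such setups~\cite{Vivoli,Brask,McDermott} is $2/3$, the value Eberhard obtained for a single pair~\cite{Eberhard}.

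More is known with other resources. Without loss, the Cirelson bound $2\sqrt2$ is approached by a TMSV with ideal pseudospin measurements~\cite{Chen}. It is also approached by single-photon Fock states with linear optics, as Brod and Galv\~ao recently showed~\cite{Brod}. An inequality with four settings tolerates $\eta=61.8\%$~\cite{Vertesi}. For unrestricted states and measurements the boundary of the CHSH test is $\eta=1/2$, since erasure codes work above this value~\cite{Bennett,Varnava} and a local model exists below it~\cite{Terhal,Scala}. Scala and Lupo~\cite{Scala} gave explicit loss-tolerant CHSH protocols based on permutation-invariant encodings, and Ruscio {\it et al}.~\cite{Ruscio} analyzed the benefit of an encoded photonic qubit in an atom-photon test. To our knowledge, two questions have remained open: how far unheralded SPDC light can go in the presence of loss, and what the exact critical efficiency is for a given number of photons.

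In this paper, we first treat unheralded sources. We show that the components of Ref.~\cite{Tsujimoto} suffice to approach $2\sqrt2$ at $\eta=1$. We prove that the deficit from $2\sqrt2$ is of order $1-\eta$ for our scheme, and that no choice of TMSVs and measurements improves this order. We also exhibit a Gaussian state which stays nonlocal below $\eta=2/3$.

Second, we add heralding detectors to the source. We determine the critical efficiency for every pair of photon numbers, and the optimal exponent of the approach to $2\sqrt2$ for $1/2<\eta\le2/3$. Both are attained with polarizers and inefficient on-off detectors.

Section~\ref{secII} defines the model, and Sec.~\ref{secIII} gives the results without heralding. Section~\ref{secIV} describes the heralded setup, whose performance is given in Sec.~\ref{secV}. Section~\ref{secVI} concludes. The longer derivations are in the Appendix. All our numerical values are evaluations of closed formulas.

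\section{Bell test via time-resolved SPDC sources}
\label{secII}

In each trial Alice and Bob choose settings $i,j\in\{1,2\}$ and must output $a_i,b_j\in\{-1,+1\}$, even if no detector clicks. The CHSH value is
\begin{equation}
S=\expect{a_1b_1}+\expect{a_2b_1}+\expect{a_1b_2}-\expect{a_2b_2}.
\end{equation}
Every mode suffers a linear loss of transmittance $\eta$. Uniform loss commutes with passive optics, so for passive receivers $\eta$ includes the quantum efficiency of the detectors. We write
\begin{equation}
\epsilon=1-\eta,\qquad z=\epsilon/\eta .
\end{equation}
Dark counts are neglected.

A TMSV with average photon number $\lambda$ is proportional to $\exp[\sqrt{\lambda/(1+\lambda)}\,\hat a^\dagger\hat b^\dagger]\ket0$. We call a source {\it direct} if it emits finitely many TMSVs with arbitrary $\lambda_k$, each with one mode going to Alice and the other to Bob. The sources of Refs.~\cite{Tsujimoto,Vivoli} are direct.

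We use three nested classes of receivers.

(i) A {\it polarization receiver} is that of Ref.~\cite{Tsujimoto}. It has a polarizer followed by on-off detectors in the transmitted and reflected ports, D1 and D3 for Alice and D2 and D4 for Bob. A trial consists of finitely many time slots. The polarizer angle is fixed during the trial, and the outcome may depend on which slots contain clicks.

(ii) A {\it passive receiver} is any measurement that commutes with the local total photon number. This includes every passive interferometer without auxiliary light, with or without number resolution and feed-forward.

(iii) An {\it unrestricted receiver} is any measurement performed after the loss.

For $\eta\le1/2$ we have $S\le2$ for every source and every receiver (Appendix~\ref{pre}).

\section{Results without heralding}
\label{secIII}

Consider the polarization-entangled source of Ref.~\cite{Tsujimoto} with $\lambda_1=\lambda_2=\lambda$, pumped by $M$ pulses per trial. The angles are $\{\theta_{A1},\theta_{A2}\}=\{0,\pi/4\}$ and $\{\theta_{B1},\theta_{B2}\}=\{5\pi/8,3\pi/8\}$. Alice looks at the first slot in which she has a click. She outputs $-1$ if only D1 clicks there, $+1$ if only D3 clicks, and a fair coin if both click. If she has no click in the whole trial, she outputs $+1$. Bob does the same with D2 and D4.

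A first-success rule of this kind was used in Ref.~\cite{Brod} for lossless Fock states, where the parties always select the same pair. Here loss can make them select different pairs, and multi-pair emission is present. Including both effects exactly (Appendix~\ref{first}), we obtain
\begin{equation}
S=2q^M+\frac{1-q^M}{1-q}\,\frac{4\sqrt2\,K}{G^2-GK+K^2/8},
\label{eq:first}
\end{equation}
where $G=(1+\eta\lambda)^2$, $K=\eta^2\lambda(1+\lambda)$ and $q=(G-K)^{-2}$. For $\lambda=0.01$ and $M=300$, this gives $S\simeq2.81$ at $\eta=1$ and $S\simeq2.55$ at $\eta=0.95$. Letting $M\to\infty$ and then $\lambda\to0$ gives the first half of the following statement. The second half is proved in Appendix~\ref{upper}.

\medskip\noindent{\bf Result 1.} {\it A direct source with polarization receivers can approach
\begin{equation}
S=2\sqrt2\,\frac{\eta}{2-\eta}.
\label{eq:lower}
\end{equation}
For $\eta\ge1/2$, every direct source with unrestricted receivers obeys}
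\begin{equation}
S\le2\sqrt{2\eta}.
\label{eq:upper}
\end{equation}

The ceilings $2.31$ and $2.35$ therefore come from discarding the click times, and are not intrinsic to SPDC. Equation~(\ref{eq:lower}) exceeds the lossless optimum $2.35$ already at $\eta=0.91$, and the lossless optimum $2.45$ at $\eta=0.93$. On the other hand, Eq.~(\ref{eq:upper}) shows that no pump power, number of modes or collective measurement can remove a deficit linear in $1-\eta$.

Next we turn to the critical efficiency. Consider the Gaussian state
\begin{equation}
\ket{\Psi_t}\propto\exp\!\Big[t\,\hat a^\dagger\hat b^\dagger+\frac{t^2}{3}(\hat a^{\dagger2}+\hat b^{\dagger2})+t^{3/2}\,\hat a'^\dagger\hat b'^\dagger\Big]\ket0
\label{eq:gauss}
\end{equation}
with small $t>0$, where Alice receives $a,a'$ and Bob receives $b,b'$. The modes $a,b$ are produced by mixing two degenerate SPDC sources of slightly unequal strength on a balanced beamsplitter. The modes $a',b'$ form a weaker TMSV.

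\medskip\noindent{\bf Result 2.} {\it At $\eta=2/3$, the state $\ket{\Psi_t}$ with suitable unrestricted receivers gives
\begin{equation}
S=2+\frac{80}{243}\,t^4+O(t^5).
\label{eq:below}
\end{equation}
Hence unheralded SPDC light violates the CHSH inequality at some $\eta<2/3$.}
\medskip

The measurements and the calculation are given in Appendix~\ref{gauss}. The last sentence follows by fixing a small $t$ and the measurements, since $S$ is then continuous in $\eta$. Two effects combine in Eq.~(\ref{eq:below}). The local squeezing leaves some coherence in the events where one photon is lost, and the weak TMSV gives the double-pair term a component to interfere with. The margin is small and we give no linear-optical implementation of these measurements, so this is a result of principle.

\section{Heralded setup}
\label{secIV}

We now allow some of the SPDC modes to be detected at the source, by on-off detectors of the same efficiency $\eta$. A trial starts only when all of them click. This signal is independent of the settings, so it opens no detection loophole~\cite{Zukowski}.

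Let the target be $F\ket0$, where $F$ is a homogeneous polynomial of degree $d$ in the creation operators of Alice's and Bob's modes. Suppose that $\ell_1,\dots,\ell_L$ are linear forms in these operators such that $F$ is the coefficient of $y^{L-d}$ in $\prod_i(y+\ell_i)$. Such forms always exist. Indeed, $d$th powers of linear forms span the homogeneous polynomials of degree $d$, so we can write $F=-\sum_{r=1}^Rk_r^d$. With $\omega=e^{2\pi i/d}$, the product
\begin{equation}
\prod_{r=1}^R\prod_{j=1}^{d}(y-\omega^jk_r)=\prod_{r=1}^R(y^d-k_r^d)
\end{equation}
then has the required property, with $L=dR$. This algebraic step is known from work on multiphoton state preparation~\cite{Kopylov,Aralov}. We check that it can be carried out with SPDC sources and inefficient on-off detectors.

Introduce heralding modes $h_1,\dots,h_L$ and $y_1,\dots,y_{L-d}$, and prepare
\begin{equation}
\exp\Big[g\sum_{i=1}^L\hat h_i^\dagger\Big(\ell_i+\delta\sum_{j=1}^{L-d}\hat y_j^\dagger\Big)\Big]\ket0
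\label{eq:herald}
\end{equation}
with small $g,\delta>0$. By the singular value decomposition, this state consists of at most $L$ TMSVs followed by two passive interferometers. Every term in which all heralding modes are occupied contains the factor $g^L\delta^{L-d}$. The sum of these terms is
\begin{equation}
g^L\delta^{L-d}\Big[(L-d)!\prod_i\hat h_i^\dagger\prod_j\hat y_j^\dagger\;F\ket0+O(g+\delta)\Big],
\end{equation}
where the error is in norm. The heralding detectors all click on the leading term with the fixed probability $\eta^{2L-d}>0$. The heralded state therefore tends to the normalized target in trace norm as $g,\delta\to0$. Consequently, the CHSH value of any state with a fixed total photon number in finitely many modes can be approached with this setup.

\section{Results with heralding}
\label{secV}

We first ask how many photons are needed at a given efficiency.

\medskip\noindent{\bf Result 3.} {\it Let $m,n\ge1$. There exist a state with at most $m$ photons sent to Alice and at most $n$ sent to Bob, and passive receivers, giving $S>2$ if and only if
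\begin{equation}
\Big(\frac{1-\eta}{\eta}\Big)^m+\Big(\frac{1-\eta}{\eta}\Big)^n<1 .
\label{eq:threshold}
\end{equation}
When this holds, a heralded SPDC source with polarization receivers gives a violation.}
\medskip

The critical efficiencies are
\begin{center}
\begin{tabular}{c|cccc}
$(m,n)$ & $(1,1)$ & $(1,2)$ & $(2,2)$ & $(n,n)$\\ \hline
$\eta_{\rm crit}$ & $\;2/3\;$ & $\;(\sqrt5-1)/2\simeq0.618\;$ & $\;2-\sqrt2\simeq0.586\;$ & $\;1/(1+2^{-1/n})$
\end{tabular}
\end{center}
Eberhard's value is the first member of this family. The proof that $2/3$ is optimal~\cite{Larsson} concerns receivers that fail as a whole with probability $1-\eta$, whereas here each photon is lost separately.

Necessity is proved in Appendix~\ref{number}, for any number of modes. For sufficiency we place one photon in each time slot and use a repetition-encoded form of Hardy's state~\cite{Hardy},
\begin{equation}
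\ket{\psi}=\frac{\ket{H^m}\ket{H^n}-s^m\ket{V^m}\ket{H^n}-s^n\ket{H^m}\ket{V^n}}{\sqrt W},
\label{eq:hardy}
\end{equation}
where $s=\tan\theta$, $W=1+s^{2m}+s^{2n}$ and $\ket{H^m}=\ket H^{\otimes m}$. For setting 1, the polarizer transmits $\ket\phi=\sin\theta\ket H+\cos\theta\ket V$, and the outcome is $-1$ if the transmitted port clicks in {\it every} slot. For setting 2, it transmits $\ket V$, and the outcome is $-1$ if that port clicks in {\it at least one} slot. All other events give $+1$.

The state has no term with $V$ photons on both sides, so $P(-,-|2,2)=0$. Moreover,
\begin{equation}
\sqrt W\,{}_A\expect{\phi^m|\psi}=-s^n\sin^m\!\theta\,\ket{V^n},\qquad
\sqrt W\,{}_B\expect{\phi^n|\psi}=-s^m\sin^n\!\theta\,\ket{V^m}.
\end{equation}
Thus, after $a_1=-1$, Bob obtains $b_1=-1$ with probability $(\eta\cos^2\theta)^n$ and $b_2=+1$ with probability $\epsilon^n$. The same holds with the parties exchanged. Equation~(\ref{eq:eberhard}) of the Appendix then gives
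\begin{equation}
S=2+\frac{4(\eta\sin^2\theta)^{m+n}}{W}\Big[1-\Big(\frac z{\cos^2\theta}\Big)^m-\Big(\frac z{\cos^2\theta}\Big)^n\Big].
\label{eq:Smn}
\end{equation}
Under condition~(\ref{eq:threshold}) this exceeds 2 for small $\theta>0$. For example, $m=n=2$ and $\theta=\pi/6$ give $S=2+1/3564$ at $\eta=2/3$.

Four TMSVs and five heralding detectors are already enough to go below $2/3$. In Eq.~(\ref{eq:herald}) take $d=3$, $L=4$ and the forms
\begin{equation}
-\kappa s^2\hat a_H^\dagger\pm\hat b_H^\dagger,\qquad \kappa(\hat a_H^\dagger-s\hat a_V^\dagger)\pm\hat b_V^\dagger .
\end{equation}
Then $F=-2\kappa[(\hat a_H^\dagger-s\hat a_V^\dagger)\hat b_H^{\dagger2}-s^2\hat a_H^\dagger\hat b_V^{\dagger2}]+O(\kappa^3)$. As $\kappa\to0$, this is the polarization state~(\ref{eq:hardy}) for $(m,n)=(1,2)$, with Bob's photons sharing one temporal mode.

Let this mode be spread evenly over $J$ slots, and let Bob require clicks in two slots for $b_1=-1$. The probabilities involving $b_1=-1$ are multiplied by $1-1/J$, and those for his setting 2 are unchanged. A violation is then obtained whenever $z^2<(1-1/J)(1-z)$. For $J=4$ this holds at $\eta=0.64$, and the threshold tends to $0.618$ as $J$ grows.

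Finally we consider the size of the violation. Let $S_n(\eta)$ be the supremum of $S$ over passive receivers and states with at most $n$ photons sent to each party. Define $\gamma=2\sqrt{\eta\epsilon}$ for $1/2<\eta\le2/3$ and $\gamma=(2-\eta)/\sqrt2$ for $\eta>2/3$. In both cases $\gamma<1$.

\medskip\noindent{\bf Result 4.} {\it For $\eta>1/2$ and odd $n$,
\begin{equation}
2\sqrt2\,(1-\gamma^n)^2\le S_n(\eta)\le2\sqrt2-(2\sqrt2-2)\frac{\sqrt z\,(2\sqrt{\eta\epsilon})^n}{n+1}.
\label{eq:rate}
\end{equation}
The lower bound can be approached by a heralded SPDC source with polarization receivers. In particular, for $1/2<\eta\le2/3$,}
\begin{equation}
\lim_{n\to\infty}\big[2\sqrt2-S_n(\eta)\big]^{1/n}=2\sqrt{\eta(1-\eta)} .
\end{equation}

Equation~(\ref{eq:rate}) is proved in Appendix~\ref{code}. The limit also holds through even $n$, because $S_n$ is nondecreasing. Thus the supremum of $S$ over heralded SPDC sources, passive optics and on-off detectors is $2\sqrt2$ for $\eta>1/2$ and $2$ otherwise. By Eq.~(\ref{eq:upper}), no direct source approaches $2\sqrt2$ at any $\eta<1$.

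\section{Conclusion}
\label{secVI}

We have shown that neither the maximum $S\simeq2.3$ nor the efficiency $2/3$ is a limit of SPDC-based Bell tests. With click times, the standard setup approaches the Cirelson bound, and its deficit has the best possible order in the loss among direct sources. With heralding, polarizers and on-off detectors reach the exact threshold~(\ref{eq:threshold}) of all passive receivers, and approach the maximal violation for every $\eta>1/2$.

Several questions remain. The bounds~(\ref{eq:lower}) and (\ref{eq:upper}) do not coincide for $\eta<1$. We do not know whether an unheralded source can go below $2/3$ with linear-optical receivers. The heralding probability of Sec.~\ref{secIV} vanishes in the high-fidelity limit, and we have not optimized it or quantified the tolerance to dark counts and mode mismatch.

\appendix*
\section{Detailed calculations}

\subsection{Preliminary}
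\label{pre}

{\bf Two-copy criterion}~\cite{Terhal}. Suppose that $\rho_{AB}$ has an extension $\rho_{AA'B}$ with $\rho_{A'B}=\rho_{AB}$. Measuring setting 1 on $A$ and setting 2 on $A'$ produces $a_1$ and $a_2$ together, with the correct correlations with Bob. Hence $S\le\expect{|a_1+a_2|+|a_1-a_2|}=2$. The same holds with the parties exchanged. For $\eta\le1/2$, the system $A'$ is obtained by splitting off a second fraction $\eta$ of Alice's light.

{\bf Gaussian states.} Let $\rho(N,c)$ be the zero-mean two-mode Gaussian state with $\expect{\hat a^\dagger\hat a}=\expect{\hat b^\dagger\hat b}=N$, $\expect{\hat a\hat b}=c$ real, and $\expect{\hat a^2}=\expect{\hat b^2}=\expect{\hat a^\dagger\hat b}=0$. The determinant formula for on-off detection~\cite{Tsujimoto} gives its vacuum probability as
\begin{equation}
\bra{00}\rho(N,c)\ket{00}=\frac1{(1+N)^2-c^2}.
\label{eq:vac}
\end{equation}
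A TMSV after loss has $N=\eta\lambda$ and $c^2=\eta^2\lambda(1+\lambda)=N(N+\eta)$.

{\bf Eberhard's form of $S$.} Substituting $\expect{ab}=1-2P(a{=}{-1})-2P(b{=}{-1})+4P(-,-)$ gives
\begin{equation}
S=2+4\big[P(-,-|1,1)-P(-,+|1,2)-P(+,-|2,1)-P(-,-|2,2)\big].
\label{eq:eberhard}
\end{equation}

\subsection{Detection probabilities for the first-click rule}
\label{first}

Each slot carries a state proportional to $\exp[\sqrt{\lambda/(1+\lambda)}(\hat a_H^\dagger\hat b_V^\dagger-\hat a_V^\dagger\hat b_H^\dagger)]\ket0$. It is invariant under a common rotation of both polarizations. Let $\Delta=\theta_A-\theta_B$. The detector pairs (D1,D2) and (D3,D4) see $\rho(\eta\lambda,c)$ with $c^2=K\sin^2\Delta$. For (D1,D4) and (D3,D2), $c^2=K\cos^2\Delta$. No detector clicks in the slot with probability $q=(G-K)^{-2}$.

Let $\nu_l$ equal 1 if D$l$ does not click in the slot, and 0 otherwise. Put $\alpha=\nu_1-\nu_3$ and $\beta=\nu_2-\nu_4$. By Eq.~(\ref{eq:vac}),
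\begin{equation}
\expect{\alpha\beta}=\frac2{G-K\sin^2\Delta}-\frac2{G-K\cos^2\Delta}
=\frac{-2K\cos2\Delta}{G^2-GK+\frac14K^2\sin^22\Delta}.
\end{equation}

Now consider the first slot in which any of the four detectors clicks. If both parties have a click there, the product of their outcomes, averaged over the coins, is $\alpha\beta$. If only one party has a click there, then $\alpha\beta=0$. In that case the clicking party's outcome is unbiased, by the invariance under a rotation by $\pi/2$. It is also independent of the later slots, which fix the other outcome, so the product averages to zero as well. Adding the trials with no click at all,
\begin{equation}
\expect{ab}=q^M+\expect{\alpha\beta}\sum_{r=0}^{M-1}q^r .
\end{equation}
For our angles, $\cos2\Delta=1/\sqrt2$ for the settings $(2,2)$ and $-1/\sqrt2$ for the other three. This gives Eq.~(\ref{eq:first}). Since $1-q=2\eta(2-\eta)\lambda+O(\lambda^2)$, Eq.~(\ref{eq:lower}) follows.

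\subsection{Upper bound for direct sources}
\label{upper}

The case $\eta=1$ is the Cirelson bound, so let $1/2\le\eta<1$. We embed the received state in a family of increasingly noisy states, and compare it with a member of the family that is local.

{\it The family.} Put $N_k=\eta\lambda_k>0$ and $s_k=\sqrt{(N_k+\eta)/(N_k+1)}$. For $\tau\ge0$ define
\begin{equation}
\rho_\tau=\bigotimes_k\rho\big(N_k,\;s_k^\tau\sqrt{N_k(N_k+1)}\big).
\end{equation}
Then $\rho_0$ is a product of pure TMSVs and $\rho_1$ is the received state. The state $\rho_\tau$ is obtained from $\rho_0$ by mixing each of Bob's modes with a thermal state of mean $N_k$, on a beamsplitter of transmittance $s_k^{2\tau}$. Let $T_\tau$ be this channel in the Heisenberg picture. It is the quantum Ornstein-Uhlenbeck semigroup~\cite{Cipriani}, and $T_\tau T_{\tau'}=T_{\tau+\tau'}$.

{\it Spectral representation.} Let $\sigma$ be the thermal marginal of $\rho_0$. On bounded Hermitian operators define the real inner product
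\begin{equation}
(A,B)=\Tr[\sigma^{1/2}A\sigma^{1/2}B]=\Tr[\rho_0\,A^T\!\otimes B].
\end{equation}
Its norm $\|A\|$ is at most the operator norm, and $\Tr[\rho_\tau A^T\!\otimes B]=(A,T_\tau B)$. Since $\rho_\tau$ is real in the Fock basis and symmetric between the parties, $T_\tau$ is symmetric.

It follows that $\|T_\tau A\|^2\le\|A\|\,\|T_{2\tau}A\|$. For $\|A\|=1$, iteration gives $\|T_\tau A\|^{2^j}\le\|T_{2^j\tau}A\|$. The right-hand side is bounded by the operator norm of $A$ for all $j$, so $\|T_\tau A\|\le1$. Thus $T_\tau=T_{\tau/2}^2$ extends to a positive contraction on the completed space. By uniqueness of positive roots, $T_\tau=T_1^\tau$ for rational $\tau>0$.

Fix observables $A_i,B_j$ with spectra in $[-1,1]$, and let $2\sqrt2f(\tau)$ be their CHSH value on $\rho_\tau$. In the direct sum of two copies of the space, put
\begin{equation}
\mathbf u=\frac{(A_1^T,\,A_2^T)}{\sqrt2},\qquad \mathbf v=\frac{(B_1+B_2,\,B_1-B_2)}2,\qquad \mathbf w_\pm=\frac{\mathbf u\pm\mathbf v}2 .
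\end{equation}
Both $\mathbf u$ and $\mathbf v$ have norm at most 1, so $\|\mathbf w_+\|^2+\|\mathbf w_-\|^2\le1$. Also
\begin{equation}
f(\tau)=(\mathbf u,T_\tau\mathbf v)=(\mathbf w_+,T_\tau\mathbf w_+)-(\mathbf w_-,T_\tau\mathbf w_-).
\end{equation}
Place the spectral measure of $T_1$ in $\mathbf w_+$ on $[0,1]$, reflect the one in $\mathbf w_-$ onto $[-1,0]$, and put any missing weight at 0. This defines a random variable $Y\in[-1,1]$ such that
\begin{equation}
f(\tau)=\mathbb E\big[\mathrm{sgn}(Y)|Y|^\tau\big]\quad\text{for rational }\tau>0 .
\label{eq:spec}
\end{equation}

{\it A local member.} Take a rational $\tau\ge1/\log_2(1/\eta)$, so that $\tau\ge1$ and $\eta^\tau\le1/2$. With $x=1/(N_k+1)\in(0,1)$, convexity in $x$ gives
\begin{equation}
s_k^{2\tau}=(1-\epsilon x)^\tau\le1-x(1-\eta^\tau)\le1-x/2 .
\end{equation}
Each factor of $\rho_\tau$ therefore has $c^2\le N_k(N_k+1/2)$. Equality describes a TMSV of mean $2N_k$ after $50\%$ loss, and smaller $c$ is reached from it by a further thermal channel on Bob's side. The two-copy criterion applies, and $f(\tau)\le1/\sqrt2$.

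{\it Comparison.} Let $\mu=2^{-1/(2\tau)}$, so that $\mu^\tau=1/\sqrt2$. For $y\in[-1,1]$,
\begin{equation}
\mathrm{sgn}(y)|y|^\tau\ge\mu^\tau+\tau\mu^{\tau-1}(y-\mu).
\label{eq:tangent}
\end{equation}
On $[0,1]$ this is convexity. On $[-1,0]$ the left-hand side is concave, so it remains only to check $y=-1$. There the right-hand side equals $-(\tau-1+\tau2^{1/(2\tau)})/\sqrt2$, which is $-1$ at $\tau=1$ and decreases with $\tau$.

Averaging Eq.~(\ref{eq:tangent}) over $Y$ and using Eq.~(\ref{eq:spec}) with $f(\tau)\le\mu^\tau$, we get $f(1)\le\mu$. As $\tau$ decreases to $1/\log_2(1/\eta)$, $\mu$ tends to $\sqrt\eta$. This proves Eq.~(\ref{eq:upper}).

\subsection{Calculation of $S$ for the Gaussian state}
\label{gauss}

Here $\eta=2/3$, $\epsilon=1/3$ and $u=\eta t^2$.

{\it The modes $a,b$.} Their state is $\mathcal N\exp[t\hat a^\dagger\hat b^\dagger+\frac u2(\hat a^{\dagger2}+\hat b^{\dagger2})]\ket0$ with $\mathcal N^2=1-t^2+O(t^4)$. Loss acts as $\hat a^\dagger\to\sqrt\eta\,\hat a^\dagger+\sqrt\epsilon\,\hat e^\dagger$ and $\hat b^\dagger\to\sqrt\eta\,\hat b^\dagger+\sqrt\epsilon\,\hat f^\dagger$. With photon numbers in the order $(a,b;e,f)$, the state divided by $\mathcal N$ becomes
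\begin{align}
&\ket{00;00}+t\big[\eta\ket{11;00}+\epsilon\ket{00;11}+\sqrt{\eta\epsilon}\,(\ket{01;10}+\ket{10;01})\big]\nonumber\\
&+u\Big[\sqrt{\eta\epsilon}\,(\ket{10;10}+\ket{01;01})+\tfrac\eta{\sqrt2}(\ket{20;00}+\ket{02;00})+\tfrac\epsilon{\sqrt2}(\ket{00;20}+\ket{00;02})\Big]\nonumber\\
&+t^2\ket\chi_{ae}\ket\chi_{bf}+O(t^3),
\label{eq:expand}
\end{align}
where $\ket\chi=\eta\ket{20}+\sqrt{2\eta\epsilon}\ket{11}+\epsilon\ket{02}$. The remainder contains only terms with at least four photons.

On each of $a$ and $b$ define
\begin{equation}
\ket{\tilde0}=\cos\varphi\ket0+\sin\varphi\ket2,\qquad \ket{\tilde2}=\cos\varphi\ket2-\sin\varphi\ket0,\qquad\tan\varphi=\eta u/\sqrt2 .
\end{equation}
This change of basis removes the terms $\ket{20;00}$ and $\ket{02;00}$ from Eq.~(\ref{eq:expand}). It changes the other displayed amplitudes only by $O(t^4)$. Put $Z=2\ketbra{\tilde0}{\tilde0}-I$ and $X=\ketbra{\tilde0}1+\ketbra1{\tilde0}$.

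Up to order $t^4$, the event that $a$ is in $\ket{\tilde0}$ and $b$ is not comes from $\ket{01;10}$, $\ket{01;01}$, $\ket{02;20}$ and $\ket{01;21}$. The mirror event has the same probability, so
\begin{equation}
E_Z\equiv\expect{Z\otimes Z}=1-4\mathcal N^2\big[\eta\epsilon(t^2+u^2)+(\eta^2\epsilon^2+2\eta\epsilon^3)t^4\big]+O(t^5)
=1-\tfrac89t^2+\tfrac8{81}t^4+O(t^5).
\end{equation}
Up to order $t^3$, $\expect{X\otimes X}$ receives contributions from the loss patterns $(e,f)=00$, $11$, $10$ and $01$. They give
\begin{equation}
E_X\equiv\expect{X\otimes X}=2\mathcal N^2\big[\eta t+2\eta\epsilon^2t^3+2\eta\epsilon\,tu\big]+O(t^4)=\tfrac43t-\tfrac49t^3+O(t^4).
\end{equation}
Therefore
\begin{equation}
\sqrt{E_Z^2+E_X^2}=1-\tfrac8{81}t^4+O(t^5).
\label{eq:block1}
\end{equation}
The reduced state $\rho$ of $a,b$ also has $\bra{\tilde2\tilde2}\rho\ket{\tilde0\tilde0}=\eta^2t^2+O(t^3)$, and each mode is in $\ket{\tilde2}$ or a higher Fock state with probability $O(t^4)$.

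{\it The modes $a',b'$.} Their state $\rho'$ after loss commutes with the photon-number difference. Up to factors $1+O(t^3)$, it has $\bra{00}\rho'\ket{00}=1$ and $\bra{00}\rho'\ket{11}=\eta t^{3/2}$, and $b'$ contains one photon with probability $\eta t^3$.

{\it The measurements.} Write local states as $\ket{j,k}$, with $k$ referring to the primed mode. Let $P_1$ project onto the span of $\{\ket{\tilde0,0},\ket{1,0}\}$, and $P_2$ onto the span of $\{\ket{\tilde0,1},\ket{\tilde2,0}\}$. Let $X_r$ exchange the two states of block $r$ and vanish elsewhere. Then $ZP_r$ and $X_r$ are Pauli operators on block $r$. Following the block construction of Ref.~\cite{GisinPeres}, take
\begin{equation}
A_1=Z,\qquad A_2=X_1+X_2,\qquad
B_{1,2}=Z(I-P_1-P_2)+\sum_{r=1,2}(\cos\vartheta_r\,ZP_r\pm\sin\vartheta_r\,X_r).
\end{equation}
The eigenvalue 0 of $A_2$ stands for a fair coin. Let $\zeta_r=\expect{Z\otimes ZP_r}$ and $\xi_r=\expect{A_2\otimes X_r}$. The best choice of the $\vartheta_r$ gives
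\begin{equation}
\frac S2=E_Z+\sum_{r=1,2}\Big(\sqrt{\zeta_r^2+\xi_r^2}-\zeta_r\Big).
\end{equation}
The operators $X_1\otimes X_2$ and $X_2\otimes X_1$ change the photon-number difference of the primed modes, so their averages vanish. The estimates above then yield
\begin{equation}
\zeta_1=E_Z+O(t^3),\quad \xi_1=E_X[1+O(t^3)],\quad
\zeta_2=\eta t^3[1+O(t)],\quad \xi_2=2\eta^3t^{7/2}[1+O(t)].
\end{equation}
The $r=1$ term is $O(t^2)$, and replacing $(\zeta_1,\xi_1)$ by $(E_Z,E_X)$ changes it by $O(t^5)$. Its sum with $E_Z$ is thus given by Eq.~(\ref{eq:block1}). Since $\xi_2^2/\zeta_2^2=O(t)$, the $r=2$ term is
\begin{equation}
\frac{\xi_2^2}{2\zeta_2}[1+O(t)]=2\eta^5t^4+O(t^5)=\tfrac{64}{243}t^4+O(t^5).
\end{equation}
Altogether $S/2=1+\frac{40}{243}t^4+O(t^5)$, which is Eq.~(\ref{eq:below}).

\subsection{Necessity of the photon-number condition}
\label{number}

Assume $z^m+z^n\ge1$. By Appendix~\ref{pre} we may take $\eta>1/2$, so that $z<1$. Loss is phase covariant, so passive receivers are insensitive to coherence between different local photon numbers in the emitted state. It is therefore enough to treat states with definite photon numbers. Lowering $m$ or $n$ preserves $z^m+z^n\ge1$, so we may call these numbers $m$ and $n$.

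In first quantization the state is symmetric among Alice's $m$ photons and among Bob's $n$ photons. Uniform loss deletes each photon independently. Let $\rho_{ij}$ be the reduced state of $i$ of Alice's photons and $j$ of Bob's, and let $2+d_{ij}$ be its CHSH value for the given receivers. Then
\begin{equation}
S-2=\sum_{i,j}p^{(m)}_ip^{(n)}_jd_{ij},\qquad p^{(m)}_i=\binom mi\eta^i\epsilon^{m-i}.
\label{eq:sum}
\end{equation}
The two-copy criterion has two consequences.

(a) If $2i\le m$ or $2j\le n$, then $d_{ij}\le0$. Indeed, a second, disjoint group of photons of the same size provides the extension.

(b) We have $d_{ij}+d_{m-i,j}\le0$, and likewise $d_{ij}+d_{i,n-j}\le0$. To see this, split Alice's photons into groups of $i$ and $m-i$, and let a fair coin decide which group is $A$ and which is $A'$. Both marginals with Bob equal $(\rho_{ij}+\rho_{m-i,j})/2$.

For each $(i,j)$ with $2i>m$ and $2j>n$, collect the terms $(i,j)$, $(m-i,j)$ and $(i,n-j)$ of Eq.~(\ref{eq:sum}). These triples are disjoint, and every term outside them is nonpositive by (a). Since $p^{(m)}_{m-i}=z^{2i-m}p^{(m)}_i$, a triple contributes
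\begin{equation}
p^{(m)}_ip^{(n)}_j\big[d_{ij}+z^{2i-m}d_{m-i,j}+z^{2j-n}d_{i,n-j}\big].
\end{equation}
If $d_{ij}\le0$, the bracket is nonpositive by (a). If $d_{ij}>0$, then by (b) the bracket is at most
\begin{equation}
(1-z^{2i-m}-z^{2j-n})\,d_{ij}\le(1-z^m-z^n)\,d_{ij}\le0 .
\end{equation}
Hence $S\le2$.

\subsection{Approach to the Cirelson bound}
\label{code}

{\it Upper bound.} Consider a sector in which $m\le n$ photons are sent to Alice. By (a), the terms with $i=\lfloor m/2\rfloor$ have CHSH value at most 2. All other terms have value at most $2\sqrt2$. The former have total weight
\begin{equation}
p^{(m)}_{\lfloor m/2\rfloor}\ge\frac{2^m}{m+1}(\eta\epsilon)^{m/2}\sqrt z\ge\frac{\sqrt z\,(2\sqrt{\eta\epsilon})^n}{n+1},
\end{equation}
which proves the right-hand side of Eq.~(\ref{eq:rate}).

{\it Lower bound.} We use a random Calderbank-Shor-Steane code~\cite{CSS}. Let $n=2k+1$. Choose a uniformly random ordered basis $g_0,\dots,g_{2k}$ of $\mathbb F_2^n$. Its dual basis $h_0,\dots,h_{2k}$ is then uniformly random as well. Put $C=\mathrm{span}(g_1,\dots,g_k)$ and $C'=\mathrm{span}(h_{k+1},\dots,h_{2k})$.

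Each of $n$ slots carries one photon, with $H=0$ and $V=1$. For $x=0,1$, let $\ket{\bar x}$ be the uniform superposition of the strings in $xg_0+C$. The product of Pauli $Z$ operators on the support of any $w\in h_0+C'$ acts on these states as the logical $\bar Z$. The product of Pauli $X$ operators on the support of any $v\in g_0+C$ acts as $\bar X$. The source emits
\begin{equation}
\tfrac1{\sqrt2}\Big[\cos\tfrac\pi8\,(\ket{\bar0\bar0}-\ket{\bar1\bar1})+\sin\tfrac\pi8\,(\ket{\bar0\bar1}+\ket{\bar1\bar0})\Big],
\end{equation}
for which $\expect{\bar Z\bar Z}=\expect{\bar X\bar Z}=\expect{\bar Z\bar X}=-\expect{\bar X\bar X}=1/\sqrt2$.

Settings 1 and 2 are the polarizer angles $0$ and $\pi/4$, which measure $Z$ and $X$ in every slot. Let $E$ be the set of slots without a click. If the coset for the chosen setting contains a vector vanishing on $E$, the party outputs the product of the results on its support. Otherwise the readout fails, and the party outputs a fair coin. Let $f_Z$ and $f_X$ be the two failure probabilities. The sets $E$ of the two parties are independent of each other and of the polarization state, so
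\begin{equation}
S=\tfrac1{\sqrt2}\,(2-f_Z-f_X)^2 .
\label{eq:Scode}
\end{equation}

Suppose that the $\bar X$ readout fails. Then the restriction of $g_0$ to $E$ does not lie in the restriction of $C$. Hence some $w$ supported in $E$ is orthogonal to $C$ and has $w\cdot g_0=1$, which means $w\in h_0+C'$. This coset has $2^k$ elements, each uniformly distributed over the nonzero vectors. For fixed $E$, the failure probability over the choice of code is thus at most
\begin{equation}
\min\Big\{1,\;2^k\,\frac{2^{|E|}-1}{2^n-1}\Big\}\le\min\{1,2^{|E|-n/2}\}\le r^{|E|-n/2}\qquad(1\le r\le2).
\end{equation}
The same holds for $\bar Z$, with the two bases exchanged.

Averaging over $E$ gives the bound $(\eta r^{-1/2}+\epsilon r^{1/2})^n$, which equals $\gamma^n$ for $r=\min\{2,\eta/\epsilon\}$. Some code therefore has $f_Z+f_X\le2\gamma^n$, and Eq.~(\ref{eq:Scode}) gives the left-hand side of Eq.~(\ref{eq:rate}). The state has exactly $2n$ photons, so it can be heralded as in Sec.~\ref{secIV}.

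\begin{thebibliography}{99}
\bibitem{Giustina} M.~Giustina {\it et al}., Phys. Rev. Lett. {\bf 115}, 250401 (2015).
\bibitem{Shalm} L.~K. Shalm {\it et al}., Phys. Rev. Lett. {\bf 115}, 250402 (2015).
\bibitem{CHSH} J.~F. Clauser, M.~A. Horne, A.~Shimony, and R.~A. Holt, Phys. Rev. Lett. {\bf 23}, 880 (1969).
\bibitem{Acin} A.~Ac\'{\i}n {\it et al}., Phys. Rev. Lett. {\bf 98}, 230501 (2007).
\bibitem{Tsujimoto} Y.~Tsujimoto {\it et al}., ``Optimal conditions for Bell test using spontaneous parametric down-conversion sources,'' arXiv:1808.08370.
\bibitem{Vivoli} V.~Caprara Vivoli {\it et al}., Phys. Rev. A {\bf 91}, 012107 (2015).
\bibitem{McDermott} T.~McDermott, M.~Moradi, A.~Mikos-Nuszkiewicz, and M.~Stobi\'nska, arXiv:2211.15033.
\bibitem{Brask} J.~B. Brask and R.~Chaves, arXiv:1202.3049.
\bibitem{Eberhard} P.~H. Eberhard, Phys. Rev. A {\bf 47}, R747 (1993).
\bibitem{Chen} Z.-B. Chen, J.-W. Pan, G.~Hou, and Y.-D. Zhang, Phys. Rev. Lett. {\bf 88}, 040406 (2002).
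\bibitem{Brod} D.~J. Brod and E.~F. Galv\~ao, ``Linear-optical nonlocality without postselection,'' arXiv:2611.19570.
\bibitem{Vertesi} T.~V\'ertesi, S.~Pironio, and N.~Brunner, Phys. Rev. Lett. {\bf 104}, 060401 (2010).
\bibitem{Bennett} C.~H. Bennett, D.~P. DiVincenzo, and J.~A. Smolin, Phys. Rev. Lett. {\bf 78}, 3217 (1997).
\bibitem{Varnava} M.~Varnava, D.~E. Browne, and T.~Rudolph, Phys. Rev. Lett. {\bf 97}, 120501 (2006).
\bibitem{Terhal} B.~M. Terhal, A.~C. Doherty, and D.~Schwab, Phys. Rev. Lett. {\bf 90}, 157903 (2003).
\bibitem{Scala} G.~Scala and C.~Lupo, ``Recovery-free CHSH nonlocality with particle loss,'' arXiv:2608.26407.
\bibitem{Ruscio} L.~Ruscio {\it et al}., ``Loss-tolerant quantum correlations between atomic and photonic qubits,'' arXiv:2611.21753.
\bibitem{Zukowski} M.~\.Zukowski, A.~Zeilinger, M.~A. Horne, and A.~K. Ekert, Phys. Rev. Lett. {\bf 71}, 4287 (1993).
\bibitem{Kopylov} D.~A. Kopylov {\it et al}., ``Multiphoton, multimode state classification for nonlinear optical circuits'' (2025).
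\bibitem{Aralov} A.~Aralov {\it et al}., ``Photon catalysis for general multimode multi-photon quantum state preparation,'' arXiv:2507.19397.
\bibitem{Larsson} J.-\AA. Larsson and J.~Semitecolos, Phys. Rev. A {\bf 63}, 022117 (2001).
\bibitem{Hardy} L.~Hardy, Phys. Rev. Lett. {\bf 71}, 1665 (1993).
\bibitem{Cipriani} F.~Cipriani, F.~Fagnola, and J.~M. Lindsay, Commun. Math. Phys. {\bf 210}, 85 (2000).
\bibitem{GisinPeres} N.~Gisin and A.~Peres, Phys. Lett. A {\bf 162}, 15 (1992).
\bibitem{CSS} A.~R. Calderbank and P.~W. Shor, Phys. Rev. A {\bf 54}, 1098 (1996); A.~Steane, Proc. R. Soc. A {\bf 452}, 2551 (1996).
\end{thebibliography}

\end{document}
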